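# Sharp bounds on in-medium screening of Galactic halo and solar-reflected dark matter signals in semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The screening of dark matter (DM)–electron scattering in semiconductors has so far been quantified numerically, for one target and one flux at a time. In this paper we bound it analytically for any gapped target with a positive static dielectric function, without assuming the random phase approximation. We prove that screening never increases the total excitation rate, even when the plasmon is produced. At each momentum transfer it reduces the rate by at least the square of the static permittivity of the transitions that the DM cannot reach. For particles fast enough to excite the whole spectrum, it reduces the rate by at most the square root of the static dielectric function. Both bounds are sharp. We also find the optimal upper and lower bounds on the screened rate, at given speed and momentum transfer, in terms of three material constants. For halo DM they tighten the best existing sum-rule bound, and for solar-reflected DM they give a guaranteed signal. Finally, we show that for a contact interaction the screening correction falls as the inverse square of the DM speed, and we bound the local field effects for a fast flux.

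## I. Introduction

Over the past decade, semiconductor detectors have become leading probes of sub-GeV dark matter (DM) [1]. Their reach extends below the MeV scale through DM particles accelerated by solar electrons [2], and this flux is now the object of dedicated searches [3]. When the DM couples to the electron density, the target enters the event rate only through its energy loss function (ELF), $\mathrm{Im}[-1/\epsilon(\mathbf Q,\omega)]$ [4,5].

Liang, Mo and Zhang [6] computed the ELF of silicon and diamond in the random phase approximation (RPA). They found that screening suppresses the halo rate by an $\mathcal O(1)$ factor, and that the local field effects (LFEs) change it by less than about 50%. For the solar-reflected flux they found a weaker suppression, and noted that it may persist even when the plasmon is excited. Plasmon production has since been studied in detail [7], and the RPA calculation with LFEs has been extended to all electrons and five materials [8]. These results are tied to the chosen target, flux and many-body approximation.

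A second line of work bounds the rate with sum rules [9–11]. For the density coupling, the strongest result we know is that of Barker *et al.* [11], which uses the plasma frequency and the static dielectric function. Such bounds hold beyond the RPA. However, they limit the rate only from above, and they do not compare screened with unscreened rates.

Our first purpose is to determine the sign and size of the screening effect for a general target and flux. The main results are Eqs. (2.10), (3.5) and (3.7). Our second purpose is to enclose the screened rate itself from both sides. With one more material constant than Ref. [11], we obtain the stronger upper bound (2.15) and the optimal enclosure (3.2).

Several ingredients have precedents. Smith and Shiles [12] found that the valence oscillator strength of the ELF is reduced by the square of the core permittivity when valence and core transitions are well separated. Equation (2.9) turns this into an inequality that needs no separation. Its weaker trace form is a monotonicity property known in spectral shift theory [13], and its proof uses a standard device for spectral projectors [14]. Our polynomial bounds follow the Chebyshev–Markov method, long used for optical spectra [15]. Sum-rule bounds on the ELF integrated over all energies appear in the study of the quantum weight [16]. What is new here is the treatment of an arbitrary kinematic endpoint and the resulting bounds on DM rates.

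In Sec. II we rewrite the ELF in operator form, derive the screening inequality, and treat the halo DM. Section III deals with the reflected flux, and Sec. IV gives our conclusions. The longer derivations are arranged in three appendices.

## II. From the ELF to bounds on DM-induced excitation

In this section we express the screened and unscreened spectra through two operators that differ by a positive term. Throughout the paper the DM is nonrelativistic and couples to the electron density, the ions are clamped, and the temperature is zero.

### A. ELF of a gapped medium

We fix the momentum transfer $\mathbf Q$ and write $\epsilon(\omega)=\epsilon(\mathbf Q,\omega)$ and $\epsilon_s=\epsilon(\mathbf Q,0)$. The ELF is $L=\mathrm{Im}\,\epsilon/|\epsilon|^2$. Dropping the screening factor gives the unscreened spectrum $L_0=\mathrm{Im}\,\epsilon$.

In terms of the squared excitation energy $s$, the spectral representation of the exact density response reads

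$$
1-\frac1{\epsilon(\omega)}=\int\frac{d\nu(s)}{s-\omega^2-i0^+},\qquad d\nu(\omega^2)=\frac2\pi\,\omega L(\omega)\,d\omega\ \ge 0. \tag{2.1}
$$

The $f$-sum rule gives $\int d\nu=\omega_p^2=4\pi\alpha n_e/m_e$. In a truncated or pseudopotential calculation, $\omega_p^2$ stands for the actual total weight. We make two assumptions:

1. The ELF vanishes below some positive energy.
2. The static dielectric function is positive and finite, so that $g\equiv\int d\nu/s=1-1/\epsilon_s<1$.

The second assumption is also made in Ref. [11].

Let $B$ be multiplication by $s$ on $L^2(\nu)$, let $u$ be the constant function 1, and define $A=B-|u\rangle\langle u|$. Equation (2.1) and the inversion formula for a rank-one perturbation give

$$
\frac1{\epsilon}=1-\langle u|(B-\omega^2)^{-1}|u\rangle,\qquad
\epsilon=1+\langle u|(A-\omega^2)^{-1}|u\rangle. \tag{2.2}
$$

Thus the spectral measure of $A$ in the vector $u$ is $d\nu_0=(2/\pi)\,\omega L_0\,d\omega$, and it has the same total weight $\omega_p^2$.

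The Cauchy–Schwarz inequality gives $|\langle u|\psi\rangle|^2\le g\langle\psi|B|\psi\rangle$ for every $\psi$. Hence $A\ge(1-g)B$, and

$$
A\le B\le\epsilon_sA. \tag{2.3}
$$

In particular, $L_0$ also has a gap, which we call $E_g$.

### B. ELF in crystalline solids

To connect with the numerical literature, consider the RPA for a crystal with time-reversal symmetry [17]. Write $\mathbf Q=\mathbf q+\mathbf G$, with $\mathbf q$ in the first Brillouin zone. Let $t$ label the transitions $|j\rangle\to|i\rangle$, spin included, with energies $\Delta_t$. For a target of volume $V$, define

$$
D=\mathrm{diag}(\Delta_t^2),\qquad
U_{t\mathbf G}=\sqrt{\frac{8\pi\alpha\Delta_t}{V}}\;\frac{\langle i|e^{i(\mathbf q+\mathbf G)\cdot\hat{\mathbf x}}|j\rangle}{|\mathbf q+\mathbf G|}. \tag{2.4}
$$

The symmetrized dielectric matrix and its inverse are

$$
\boldsymbol\epsilon=1+U^\dagger(D-\omega^2)^{-1}U,\qquad
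\boldsymbol\epsilon^{-1}=1-U^\dagger(D+UU^\dagger-\omega^2)^{-1}U. \tag{2.5}
$$

Take $u$ to be the column $\mathbf G$ of $U$. The three spectra compared in Ref. [6] are then the spectral measures of three operators in this one vector.

| Spectrum | Operator | Label |
|---|---|---|
| $\mathrm{Im}\,\epsilon_{\mathbf{GG}}$ (unscreened Kohn–Sham) | $D$ | KS |
| $\mathrm{Im}[-1/\epsilon_{\mathbf{GG}}]$ (screened, no LFEs) | $D+uu^\dagger$ | diag |
| $\mathrm{Im}[-(\boldsymbol\epsilon^{-1})_{\mathbf{GG}}]$ (screened, with LFEs) | $D+UU^\dagger$ | LFE |

Both usual definitions of the scalar dielectric function satisfy our assumptions. For $\epsilon=\epsilon_{\mathbf{GG}}$ we have $A=D$. For $\epsilon=1/(\boldsymbol\epsilon^{-1})_{\mathbf{GG}}$, which includes the LFEs and is used in Ref. [8], we have $B=D+UU^\dagger$ and $A=B-uu^\dagger\ge D$. A directional average of $\epsilon_{\mathbf{GG}}$ also qualifies, since it only averages $\nu_0$.

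The subscript 0 will always refer to $\mathrm{Im}\,\epsilon$ for the same $\epsilon$ that defines $L$. The mixed comparison between the LFE and KS spectra is taken up in Sec. III D.

### C. Screening effect on the excitation rate

Let $d\Phi/dv$ be the DM flux, and define

$$
\varphi(v)=\frac1{v^2}\frac{d\Phi}{dv},\qquad
\eta(w)=\int_{v>w}\varphi(v)\,dv,\qquad
K(\omega)=\eta\!\left(\frac{Q}{2m_\chi}+\frac\omega Q\right). \tag{2.6}
$$

The rate averaged over crystal orientations is [4–6]

$$
R=\frac{\sigma_{\chi e}V}{16\pi\alpha\mu_{\chi e}^2}\int dQ\,Q^3F^2(Q)\,J(Q),\qquad
J=\frac2\pi\int_0^\infty K(\omega)L(\omega)\,d\omega. \tag{2.7}
$$

Here $\mu_{\chi e}$ is the reduced mass and $F$ is the mediator form factor, with $F=1$ for a contact interaction. Our inequalities hold for each direction of $\mathbf Q$, so we leave the angular average implicit. The unscreened quantities $J_0$ and $R_0$ follow from $L\to L_0$. If the flux ends at $v_{\max}$, the kernel $K$ vanishes above $W=Qv_{\max}-Q^2/2m_\chi$.

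Now split the spectrum at an arbitrary energy $W$, and set

$$
C(W)=\frac2\pi\int_{\omega<W}\omega L\,d\omega,\qquad
\epsilon_W=1+\frac2\pi\int_{\omega\ge W}\frac{\mathrm{Im}\,\epsilon}{\omega}\,d\omega, \tag{2.8}
$$

with $C_0$ defined likewise from $L_0$. The number $\epsilon_W$ is the static permittivity of the transitions above $W$. It decreases from $\epsilon_s$ to 1 as $W$ grows. In Appendix A we prove that, for every $W$,

$$
C(W)\le\frac{C_0(W)}{\epsilon_W^2}. \tag{2.9}
$$

To apply this, note that $\eta$ is nonincreasing for every flux. Hence $K(\omega)/\omega$ is nonincreasing, and it is a superposition of steps $\Theta(\omega<W')$ with a positive weight $d\rho(W')$ on $W'\le W$. It follows that $J=\int C\,d\rho$ and $J_0=\int C_0\,d\rho$. Since $\epsilon_{W'}\ge\epsilon_W\ge1$, we obtain

$$
\boxed{\;J(Q)\le\frac{J_0(Q)}{\epsilon_W^2},\qquad\text{and hence}\qquad R\le R_0.\;} \tag{2.10}
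$$

This holds for every flux, DM mass and form factor. The same proof applies with an upper cut on $\omega$. It also applies to the deposited power, for which $K$ is replaced by $\omega K$.

The factor $\epsilon_W^{-2}$ cannot be improved. Take a line of strength $f$ at $s_1<W^2$, and a second line at very high energy that supplies a background permittivity $\epsilon_W$. At accessible energies $\epsilon\to\epsilon_W+f/(s_1-\omega^2)$. The ELF then has a line of strength $f/\epsilon_W^2$ at $s_1+f/\epsilon_W$, which saturates Eq. (2.10) as $f\to0$.

Equation (2.10) settles the question raised in Ref. [6]: the events gained at the plasmon never outnumber those lost at lower energies. With a threshold above the gap, $K/\omega$ is no longer monotonic, and the screened rate in that window can exceed the unscreened one. The plasmon enhancement of multi-electron signals [7] is a redistribution of this kind.

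Appendix A also gives a matrix version. Ref. [6] gauges screening with a factor $\mathcal F(\omega)$, proportional to the Brillouin-zone integral of $\mathrm{Tr}\,\mathrm{Im}[-\boldsymbol\epsilon^{-1}]$. With all off-diagonal elements retained, this factor obeys

$$
\int_0^W\omega\,\mathcal F_{\rm LFE}\,d\omega\le\int_0^W\omega\,\mathcal F_{\rm KS}\,d\omega\qquad\text{for every }W. \tag{2.11}
$$

### D. Upper bound in halo DM detection

We next bound $J$ without knowing either spectrum. Let $\langle\cdots\rangle$ denote the average over the probability distribution $(2/\pi g)\,L\,d\omega/\omega$, so that $J=g\langle\omega K\rangle$.

Below the gap, the dielectric function has the expansion

$$
\epsilon(\omega)=1+(\epsilon_s-1)\left(1+\omega^2/E_0^2+\cdots\right). \tag{2.12}
$$

At $Q=0$ the energy $E_0$ is the Wemple–DiDomenico oscillator energy [18], which is measured through the dispersion of the refractive index. At finite $Q$ it can be computed without a broadening parameter. Expanding Eq. (2.1) in $\omega^2$ and using the $f$-sum rule, we find

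$$
E_+^2\equiv\langle\omega^2\rangle=\frac{\omega_p^2}{g},\qquad
E_-^2\equiv\langle\omega^{-2}\rangle^{-1}=\epsilon_sE_0^2. \tag{2.13}
$$

The Cauchy–Schwarz inequality gives $E_-\le E_+$, with equality only for a single line.

In this notation, the bounds of Ref. [11] are

$$
J\le J^{(n)}\equiv g\,E_+^{\,n+1}\sup_\omega\left[\omega^{-n}K(\omega)\right],\qquad -1\le n\le1. \tag{2.14}
$$

The case $n=-1$ is the bound of Ref. [9]. It is the best of the family when $W\le E_+$, because then $(E_+/\omega)^{n+1}\ge1$ wherever $K\ne0$.

In Appendix B we show that, for $W<E_-$ and any kernel $K\ge0$ vanishing above $W$,

$$
\boxed{\;J\le\frac{g\,\theta(W)}{W^2}\sup_\omega\left[\omega^3K(\omega)\right]\le\theta(W)\,\min_nJ^{(n)},\;} \tag{2.15}
$$

where

$$
\theta(W)=\frac{W^2(E_+^2-E_-^2)}{d(W)}\le\frac{W^2}{E_-^2},\qquad
d(W)=(W^2-E_-^2)^2+E_-^2(E_+^2-E_-^2). \tag{2.16}
$$

The kernel may include thresholds and efficiencies. Wherever $W<E_-$, Eq. (2.15) is strictly stronger than every member of Eq. (2.14). At other momenta one keeps Eq. (2.14). The gain arises because saturating the older bound requires moving the entire ELF down to halo energies, which the weak dispersion below the gap forbids.

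For $v_{\max}=774$ km/s one has $W\le m_\chi v_{\max}^2/2\simeq3.3\ \mathrm{eV}\times(m_\chi/\mathrm{MeV})$. In silicon, $E_-\simeq13.9$ eV at long wavelengths. If $E_-(Q)$ is no smaller at the accessible momenta, the bound on the total rate for $m_\chi=1$ MeV improves by a factor of at least 17, for any mediator. We have not computed $E_-(Q)$ at finite $Q$, so this figure is conditional.

Any lower bound may be used in place of $E_-$, and any upper bound in place of $E_+$. For instance, $E_0\ge E_g$ always allows the choice $E_-=\sqrt{\epsilon_s}\,E_g$.

## III. Fast DM particles from the Sun

For the reflected flux, the endpoint $W$ can lie well above the plasmon. The sum rules then force spectral weight into the accessible region, and lower bounds become possible. We take the flux at the detector as given, so the results do not depend on how the solar scattering is modeled.

### A. Guaranteed excitation rate

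Resolving the flux into speeds, we write

$$
J=\int dv\,\varphi(v)\,\mathcal N\!\left(Qv-\frac{Q^2}{2m_\chi}\right),\qquad
\mathcal N(W)=\frac2\pi\int_{0<\omega<W}L\,d\omega. \tag{3.1}
$$

In Appendix B we derive

$$
\boxed{\;g\,\ell(W)\le\mathcal N(W)\le g\,h(W),\;} \tag{3.2}
$$

with

$$
\ell(W)=\begin{cases}0,&W\le E_+,\\[4pt]
E_-\dfrac{(W^2-E_+^2)^{3/2}(W^2-E_-^2)^{1/2}}{d(W)},&W>E_+,\end{cases}
\qquad
h(W)=\begin{cases}W\theta(W),&W<E_-,\\[4pt]
\min(W,E_+),&W\ge E_-.\end{cases} \tag{3.3}
$$

For $E_-<E_+$, neither side can be improved at any $W$ using only $\epsilon_s$, $\omega_p$ and $E_0$. Inserting Eq. (3.2) into Eqs. (3.1) and (2.7) encloses the exact many-body rate. The lower side yields an exclusion limit that is independent of the plasmon line shape.

The lower bound also survives a finite signal window. An upper cut $\omega_{\rm up}$ replaces $W$ by $\min(W,\omega_{\rm up})$. A threshold leaves the bound unchanged provided that

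$$
\omega_{\rm th}^2\le\frac{E_-^2}{3}\,\frac{W^2-E_+^2}{W^2-E_-^2}. \tag{3.4}
$$

As $W\to\infty$, Eq. (3.2) becomes $gE_-\le\mathcal N(\infty)\le gE_+$. The upper side is the known quantum-weight bound [16]. The lower bounds of Ref. [16] have the lowest excitation energy in place of $E_-$, and that energy never exceeds $E_-$.

### B. Screening factor above the plasmon

The operator form gives $\mathcal N(\infty)=\langle u|B^{-1/2}|u\rangle$ and $\mathcal N_0(\infty)=\langle u|A^{-1/2}|u\rangle$. The function $s^{-1/2}=(2/\pi)\int_0^\infty d\xi/(s+\xi^2)$ reverses operator inequalities, because the inverse does. Equation (2.3) therefore implies $\mathcal N(\infty)\ge\epsilon_s^{-1/2}\mathcal N_0(\infty)$.

For a finite $W>E_+$ we must subtract the inaccessible tail. The function $\omega^3/(\omega^2-E_-^2)^2$ decreases for $\omega>E_-$, and $\langle(\omega^2-E_-^2)^2/\omega^2\rangle=E_+^2-E_-^2$. Together with $\mathcal N(\infty)\ge gE_-$, these facts give

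$$
\mathcal N(\infty)-\mathcal N(W)\le\delta(W)\,\mathcal N(\infty),\qquad
\delta(W)=\frac{(E_+^2-E_-^2)\,W^3}{E_-(W^2-E_-^2)^2}.
$$

For the opposite direction we apply Eq. (3.2) to $L_0$, which is allowed because its proof uses only positivity and the three moments. By Eqs. (2.2) and (2.12), the constants of $L_0$ are $\epsilon_sg$ and $E_\pm/\sqrt{\epsilon_s}$. Hence $\mathcal N_0(W)\ge g\sqrt{\epsilon_s}\,\ell(\sqrt{\epsilon_s}\,W)$.

Using also $\mathcal N_0(W)\le\mathcal N_0(\infty)$ and $\mathcal N(W)\le gE_+$, we arrive at

$$
\boxed{\;\frac{1-\delta(W)}{\sqrt{\epsilon_s}}\le\frac{\mathcal N(W)}{\mathcal N_0(W)}\le\frac1{\sqrt{\epsilon_s}}\,\frac{E_+}{\ell(\sqrt{\epsilon_s}\,W)}\qquad(W>E_+).\;} \tag{3.5}
$$

Both sides are equalities for a single oscillator.

Equations (2.10) and (3.5) explain why the reflected flux is screened less than the halo flux. A slow particle, whose endpoint lies below most of the absorption, has $\epsilon_W\simeq\epsilon_s$, so its rate is suppressed by about $\epsilon_s^{-2}$ or more. For a fast particle the suppression is no stronger than about $\epsilon_s^{-1/2}$.

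The following table illustrates the bounds at long wavelengths. The inputs are rounded literature values, with $E_0$ from Ref. [18]. The value of $\omega_p$ corresponds to four active electrons per atom, as in Ref. [6]. The endpoints are the energy cutoffs of Ref. [8]. All energies, including $\mathcal N$, are in eV.

| Target | $\epsilon_s$ | $E_0$ | $\omega_p$ | $E_-$ | $E_+$ | $W$ | $\mathcal N(W)$ | $\mathcal N/\mathcal N_0$ |
|---|---|---|---|---|---|---|---|---|
| Silicon | 12 | 4.0 | 16.6 | 13.9 | 17.3 | 50 | 11.7–15.9 | 0.23–0.37 |
| Diamond | 5.7 | 10.9 | 31.2 | 26.0 | 34.4 | 150 | 20.7–28.4 | 0.36–0.56 |

Three constants thus fix the accessible valence weight to about $\pm15\%$. For silicon, Eq. (3.4) allows thresholds up to 7.8 eV, which covers the $2e^-$ threshold. The enclosure is wider if the core electrons are counted: $\omega_p=31.1$ eV gives $6.1\ \mathrm{eV}\le\mathcal N\le29.8$ eV for silicon. In a full rate calculation the constants must be taken at each $Q$.

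### C. Approach to the unscreened rate

The table shows that high speed alone does not remove the screening. The momentum transfer must also be large enough that $\epsilon_s(Q)$ is close to 1. To quantify this, consider a flux with $\varphi\le\varphi_{\max}$, and count all deposited energies. In Appendix C we show that

$$
0\le J_0-J\le\eta(0)\,\omega_p\sqrt{\epsilon_s-1}\,\left(1-\epsilon_s^{-1/2}\right)+\frac{\varphi_{\max}}{2Q}\,\omega_p^2\ln\epsilon_s. \tag{3.6}
$$

At large momenta $\epsilon_s-1\simeq4m_e^2\omega_p^2/Q^4$ [11]. Suppose accordingly that, for some constant $\kappa$,

$$
\epsilon_s(Q)\le1+\kappa\,\frac{4m_e^2\omega_p^2}{Q^4}\qquad\text{for all }Q.
$$

The widely used model of Ref. [19] satisfies this with $\kappa=1$. For a contact interaction, the $Q$ integral of Eq. (3.6) can then be done exactly. With $N_e=n_eV$, it gives

$$
\boxed{\;0\le R_0-R\le N_e\sigma_{\chi e}\,\frac{m_e\omega_p}{2\mu_{\chi e}^2}\left[\kappa\,\eta(0)+\frac\pi3\,\kappa^{3/4}\sqrt{\frac{\omega_p}{m_e}}\;\varphi_{\max}\right].\;} \tag{3.7}
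$$

Now multiply all speeds by $\lambda$ at fixed total flux $\Phi$. The two terms scale as $\lambda^{-2}$ and $\lambda^{-3}$. Appendix C shows that $\lambda^2(R_0-R)$ tends to a positive limit, so the leading power is exact. For $\kappa=1$ the leading coefficient is attained by a single-oscillator model. A similar inverse-square law is known for interference effects in total neutron cross sections [20].

As an example, take $d\Phi/dv=2\Phi\,v^3e^{-v^2/v_0^2}/v_0^4$. Relative to the free-electron rate, Eq. (3.7) reads

$$
\frac{R_0-R}{N_e\sigma_{\chi e}\Phi}\le\frac{m_e\omega_p}{2\mu_{\chi e}^2v_0^2}\left[\kappa+0.90\,\kappa^{3/4}\frac{\sqrt{\omega_p/m_e}}{v_0}\right]. \tag{3.8}
$$

The controlling quantity is the momentum $\mu_{\chi e}v_0$. It is to be compared with $\sqrt{m_e\omega_p}$, which is 2.9 keV for the valence electrons of silicon. For $m_\chi=1$ MeV, $v_0=0.03$ and $\kappa\le2$, the right-hand side is below 10%. A 10 keV particle does not reach this momentum at solar speeds, so it probes the region where $\epsilon_s$ is large and remains strongly screened.

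### D. Local field effects in the detection of reflected DM particles

Finally we compare the three RPA spectra of Sec. II B. Their operators are ordered as $D\le D+uu^\dagger\le D+UU^\dagger$. Since $s^{-1/2}$ reverses this order,

$$
\mathcal N_{\rm LFE}(\infty)\le\mathcal N_{\rm diag}(\infty)\le\mathcal N_{\rm KS}(\infty). \tag{3.9}
$$

When the whole spectrum is accessible, the LFEs can therefore only lower the rate.

Their size is limited too. Equation (3.2) gives $\mathcal N_{\rm diag}(\infty)\le\omega_p$ and $\mathcal N_{\rm LFE}(\infty)\ge gE_-$, where $g$ and $E_-$ include the LFEs. Thus

$$
\frac{gE_-}{\omega_p}\le\frac{\mathcal N_{\rm LFE}(\infty)}{\mathcal N_{\rm diag}(\infty)}\le1. \tag{3.10}
$$

For an RPA response with the tabulated constants, the reduction is at most 24% in silicon and 32% in diamond, however much the LFEs reshape the plasmon.

At finite speed, suppose that $\varphi(v)=\int d\tau\,\hat\varphi(\tau)e^{i\tau v}$ for $v\ge0$, with $\Lambda=\int|\tau\hat\varphi|\,d\tau$ finite. Let $\Omega=\sup_{\mathbf q}\|U\|$. Appendix C gives

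$$
|J_{\rm KS}-J_{\rm LFE}|\le\Omega\left[\eta(0)\,\big(\epsilon_{\mathbf{GG}}(0)-1\big)+\frac{\omega_p^2\Lambda}{2Q^2}\right]. \tag{3.11}
$$

Consider a flux with finite $v_{\max}$ and a contact interaction. Let $\epsilon_{\mathbf{GG}}(0)$ be bounded and obey the $Q^{-4}$ bound of Sec. III C. Under the rescaling of speeds, $\eta(0)\propto\lambda^{-2}$ and $\Lambda\propto\lambda^{-4}$, while the $Q$ integral ends at $2m_\chi v_{\max}\propto\lambda$. Integrating Eq. (3.11) with the weight $Q^3$ then yields

$$
\frac{|R_{\rm KS}-R_{\rm LFE}|}{N_e\sigma_{\chi e}\Phi}=\mathcal O\!\left(\frac{\ln\lambda}{\lambda^2}\right). \tag{3.12}
$$

For slow particles, Eq. (2.5) alone implies no ordering of the LFE and KS rates. Take $D=\mathrm{diag}(1,4)$, and let $U$ have the columns $u=(0,1)$ and $(1,1)$. The KS and diagonal spectra lie entirely at $s=4$ and $s=5$, respectively. The LFE spectrum has a line at $s=4-\sqrt5$, which a particle with $W^2=2$ can excite. This is why Eq. (2.10) uses the same $\epsilon$ on both sides.

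## IV. Summary and conclusions

In this paper we have turned the numerical observations of Ref. [6] on screening into inequalities valid for any gapped target with $\epsilon_s>0$. Screening never increases the total excitation rate. At fixed momentum transfer, the ratio of screened to unscreened rates is at most $\epsilon_W^{-2}$, and it is at least $\epsilon_s^{-1/2}$ when the whole spectrum is accessible. For a contact interaction, the relative correction falls as $m_e\omega_p/(\mu_{\chi e}v)^2$. These results hold for the exact many-body response. Within the RPA we have also bounded the LFEs for a fast flux.

Moreover, we have enclosed the screened rate using only $\epsilon_s$, $\omega_p$ and $E_0$. Wherever $W<E_-$, the upper bound lowers that of Ref. [11] by a factor of at least $E_-^2/W^2$. The lower bound guarantees a solar-reflected signal, and has no counterpart in Refs. [9–11].

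The scope of these results is limited in three ways. Optimality refers to all response functions with the given constants at one momentum transfer, and a real crystal need not attain it. Our numbers are evaluations of closed formulas with long-wavelength or model inputs, so new exclusion curves will require $\epsilon_s(Q)$, $E_0(Q)$ and a simulated flux. The size of the LFEs at halo speeds also remains a matter for calculations such as Ref. [8].

## Appendix A: Derivation of the screening inequality

Let $A$ be bounded below by a positive constant, and let $B=A+UU^\dagger$, where $U$ has finitely many columns. Put $x=W^2$ and choose $y<x$. Let $P$ be the spectral projector of $B$ on $[0,y]$, and let $\Pi$ be that of $A$ on $[x,\infty)$.

The operator $X(t)=e^{tB}P\,\Pi\,e^{-tA}$ has norm at most $e^{-(x-y)t}$. Its derivative is $e^{tB}P\,UU^\dagger\,\Pi\,e^{-tA}$. Integrating over $t\ge0$ gives

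$$
P\Pi=-\int_0^\infty dt\;e^{tB}P\,UU^\dagger\,\Pi\,e^{-tA}. \tag{A1}
$$

Define the positive semidefinite matrices

$$
M=U^\dagger PU,\qquad M_0=U^\dagger(1-\Pi)U,\qquad Z=U^\dagger\Pi A^{-1}U.
$$

We have $e^{tB}P\ge P$, and the trace of a product of two positive semidefinite matrices is nonnegative. Equation (A1) therefore implies

$$
-\mathrm{Tr}\,(U^\dagger P\Pi U)=\int_0^\infty dt\;\mathrm{Tr}\left[(U^\dagger e^{tB}PU)(U^\dagger\Pi e^{-tA}U)\right]\ge\mathrm{Tr}\,(MZ). \tag{A2}
$$

We add $\mathrm{Tr}\,M$ to both sides and apply the Cauchy–Schwarz inequality to $PU$ and $(1-\Pi)U$:

$$
\mathrm{Tr}\,[M(1+Z)]\le\mathrm{Tr}\,[U^\dagger P(1-\Pi)U]\le\sqrt{\mathrm{Tr}\,M\;\mathrm{Tr}\,M_0}. \tag{A3}
$$

For a single column $U=u$, we have $1+Z=\epsilon_W$ and $M_0=C_0(W)$, so that $\epsilon_W^2M\le C_0(W)$. Letting $y\uparrow x$ gives $M\to C(W)$, which proves Eq. (2.9).

For the full RPA matrix we take $A=D$ and drop $\mathrm{Tr}(MZ)\ge0$. This leaves $\mathrm{Tr}\,M\le\mathrm{Tr}\,M_0$. Letting $y\uparrow x$ and integrating over $\mathbf q$ proves Eq. (2.11), for any cutoff on $\mathbf G$.

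## Appendix B: Derivation of the moment bounds

Write $s=\omega^2$, $a=E_-^2$, $b=E_+^2$ and $x=W^2$. Then $\langle s\rangle=b$, $\langle1/s\rangle=1/a$ and $d=(x-a)^2+a(b-a)$. For $x<a$ or $x>b$, define

$$
c=a\,\frac{b-x}{a-x}>0,\qquad\text{so that}\qquad c-a=\frac{a(b-a)}{a-x},\quad c-x=\frac{d}{a-x}. \tag{B1}
$$

Since $\langle(s-c)^2/s\rangle=b-a+(c-a)^2/a$, direct substitution gives

$$
\frac{\langle(s-c)^2/s\rangle}{(c-x)^2}=\frac{b-a}{d},\qquad
1-\frac{x(b-a)}d=c\left(\frac1a-\frac{b-a}d\right)=\frac{(x-a)(x-b)}d. \tag{B2}
$$

*Upper bound.* For $x<a$ we have $c>x$, so $(s-c)^2\ge(c-x)^2$ whenever $s\le x$. Hence, for all $\omega>0$,

$$
\omega K(\omega)\le\sup(\omega^3K)\,\frac{(s-c)^2}{s\,(c-x)^2}. \tag{B3}
$$

Averaging with Eq. (B2) gives the first inequality in Eq. (2.15). The second follows from $\sup(\omega^3K)\le W^2\sup(\omega K)$. The choice $K=\Theta(\omega<W)$ gives $\mathcal N\le gW\theta$. The remaining case of $h$ follows from $\langle\omega\,\Theta(\omega<W)\rangle\le W$ and $\langle\omega\rangle\le E_+$.

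*Lower bound.* For $x>b$ we have $0<c\le a<x$. Consider the quadratic

$$
r(s)=\frac{\sqrt c}{2}\left[3s-c-(3x-c)\,\frac{(s-c)^2}{(x-c)^2}\right]. \tag{B4}
$$

Its first two terms form the tangent to the convex function $s^{3/2}$ at $s=c$. Therefore $r(s)\le s^{3/2}$ everywhere, and $r(s)\le0$ for $s\le c/3$. Moreover, $r$ is concave with $r(c)>0$ and $r(x)=0$, so $r(s)\le0$ for $s\ge x$. It follows that

$$
\omega\,\Theta(c/3<s<x)\ge\frac{r(s)}s. \tag{B5}
$$

By Eq. (B2), the average of the right-hand side is

$$
\frac{\sqrt c}2\left[3\left(1-\frac{x(b-a)}d\right)-c\left(\frac1a-\frac{b-a}d\right)\right]=\sqrt c\;\frac{(x-a)(x-b)}d=\ell(W).
$$

This proves the lower bound in Eq. (3.2), together with the threshold condition (3.4).

The coefficients of $s$ and $1/s$ are positive on the right of Eq. (B3) and negative on the right of Eq. (B5). Both proofs therefore need only $\langle s\rangle\le b$ and $\langle1/s\rangle\le1/a$. This justifies replacing $E_\pm$ by one-sided estimates.

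*Optimality.* Let $a<b$. For $x<a$ or $x>b$, put probability $x(b-a)/d$ at $s=x$ and probability $(x-a)(x-b)/d$ at $s=c$. By Eq. (B2) these probabilities sum to 1 and give $\langle1/s\rangle=1/a$. They also give

$$
\langle s\rangle=\frac{x^2(b-a)+a(x-b)^2}{d}=b.
$$

For $x>b$ this spectrum attains $\mathcal N=g\ell$. For $x<a$, the same construction with the line just below the endpoint approaches $\mathcal N=gh$.

For the other cases choose any $s_*\in(a,b)$ and give it probability $1-2\zeta$. Give probability $\zeta$ to each of two points $s_1$ and $s_2$ that satisfy

$$
\zeta(s_1+s_2)=b-(1-2\zeta)s_*,\qquad
\zeta\left(\frac1{s_1}+\frac1{s_2}\right)=\frac1a-\frac{1-2\zeta}{s_*}.
$$

Positive solutions exist for small $\zeta$, because both right-hand sides are positive and their product exceeds $4\zeta^2$. The two extra lines contribute at most $2\zeta gW$ to $\mathcal N$.

Now let $\zeta\to0$. If $W>E_-$, taking $s_*\uparrow\min(x,b)$ approaches $\mathcal N=g\min(W,E_+)$. If $W<E_+$, taking $s_*>x$ approaches $\mathcal N=0$. The cases $W=E_\pm$ follow because $\mathcal N$ is nondecreasing in $W$, while $\ell$ and $h$ are continuous. Through Eq. (2.1), each of these spectra defines a dielectric function that obeys both assumptions of Sec. II A.

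## Appendix C: An estimate of the rate difference for a fast flux

*Screening correction.* Let $\Delta(\omega)=C_0(\omega)-C(\omega)$. This function is bounded, vanishes near $\omega=0$, and is nonnegative by Eq. (2.9). Integration by parts gives

$$
J_0-J=\int_0^\infty d\omega\,\Delta(\omega)\left[\frac{K(\omega)}{\omega^2}-\frac{K'(\omega)}\omega\right], \tag{C1}
$$

where $0\le K\le\eta(0)$ and $0\le-K'\le\varphi_{\max}/Q$.

For the first term we use $\mathcal N(\infty)\ge\epsilon_s^{-1/2}\mathcal N_0(\infty)$ and the Cauchy–Schwarz bound $\mathcal N_0(\infty)\le\omega_p\sqrt{\epsilon_s-1}$:

$$
\int\frac{\Delta\,d\omega}{\omega^2}=\mathcal N_0(\infty)-\mathcal N(\infty)\le\left(1-\epsilon_s^{-1/2}\right)\omega_p\sqrt{\epsilon_s-1}. \tag{C2}
$$

For the second term we insert $1/s=\int_0^\infty dt/(s+t)^2$, integrate by parts in $s$, and use Eq. (2.3):

$$
\begin{aligned}
\int\frac{\Delta\,d\omega}\omega&=\frac12\int_0^\infty dt\,\langle u|(A+t)^{-1}-(B+t)^{-1}|u\rangle\\
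&\le\frac12\int_0^\infty dt\,\langle u|(A+t)^{-1}-(\epsilon_sA+t)^{-1}|u\rangle=\frac{\omega_p^2}2\ln\epsilon_s.
\end{aligned} \tag{C3}
$$

Equations (C1)–(C3) prove Eq. (3.6).

Both terms in Eq. (3.6) increase with $\epsilon_s$. We may therefore set $\epsilon_s=1+z^{-4}$, where $z=Q/Q_0$ and $Q_0^4=4\kappa m_e^2\omega_p^2$. The required integrals are

$$
\int_0^\infty z\left(1-\frac{z^2}{\sqrt{1+z^4}}\right)dz=\frac12,\qquad
\int_0^\infty z^2\ln(1+z^{-4})\,dz=\frac{\sqrt2\,\pi}3. \tag{C4}
$$

They give

$$
\int dQ\,Q^3(J_0-J)\le\frac12\,\eta(0)\,\omega_pQ_0^4+\frac{\sqrt2\,\pi}6\,\varphi_{\max}\,\omega_p^2Q_0^3.
$$

By the $f$-sum rule, the prefactor in Eq. (2.7) equals $N_e\sigma_{\chi e}/(4m_e\mu_{\chi e}^2\omega_p^2)$, and Eq. (3.7) follows.

*Large-speed limit.* Under the rescaling of speeds, $\eta(w)\to\lambda^{-2}\eta(w/\lambda)$. Thus $\lambda^2K\to\eta(0)$ and $\lambda^2K'\to0$ pointwise. Equations (C2)–(C4) supply an integrable majorant for $\lambda\ge1$, so dominated convergence gives

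$$
\lim_{\lambda\to\infty}\lambda^2(R_0-R)=\frac{N_e\sigma_{\chi e}\,\eta(0)}{4m_e\mu_{\chi e}^2\omega_p^2}\int dQ\,Q^3\left[\mathcal N_0(\infty)-\mathcal N(\infty)\right]. \tag{C5}
$$

The limit is positive, because $\Delta\equiv0$ would force $\epsilon_s-1=g$, that is, $\epsilon_s=1$. Equation (C2) is an equality for a single oscillator. With $\epsilon_s=1+4m_e^2\omega_p^2/Q^4$, this model attains the leading term of Eq. (3.7).

*Local field effects.* Now let $B=D+UU^\dagger$ and $Y=\sqrt B-\sqrt D$. The square root preserves operator inequalities [14], so

$$
0\le Y\le\sqrt{D+\Omega^2}-\sqrt D\le\Omega.
$$

We split the kernel as

$$
\frac{K(\omega)}\omega=\frac{K(0)}\omega-k(\omega),\qquad
k(\omega)=\frac1Q\int_0^1d\beta\;\varphi\!\left(\frac Q{2m_\chi}+\frac{\beta\omega}Q\right). \tag{C6}
$$

For the first piece we use $D^{-1/2}-B^{-1/2}=D^{-1/2}YB^{-1/2}$ and

$$
\|B^{-1/2}u\|^2\le\|D^{-1/2}u\|^2=\epsilon_{\mathbf{GG}}(0)-1.
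$$

Its contribution to $|J_{\rm KS}-J_{\rm LFE}|$ is therefore at most $\eta(0)\,\Omega\,[\epsilon_{\mathbf{GG}}(0)-1]$.

For the second piece, Duhamel's formula gives $\|e^{it\sqrt B}-e^{it\sqrt D}\|\le|t|\,\Omega$. Inserting the Fourier representation of $\varphi$, with $t=\beta\tau/Q$, we find

$$
\|k(\sqrt B)-k(\sqrt D)\|\le\frac{\Omega\Lambda}{2Q^2}.
$$

Since $\|u\|^2=\omega_p^2$, the two pieces add up to Eq. (3.11).

For a local Kohn–Sham potential, $\Omega$ is bounded independently of the cutoff on $\mathbf G$. The generalized $f$-sum rule [21] states that $\|U\gamma\|^2$ is the cell average of

$$
\frac{4\pi\alpha\,n(\mathbf x)}{m_e}\,\Big|\sum_{\mathbf G}\gamma_{\mathbf G}\,\frac{\mathbf q+\mathbf G}{|\mathbf q+\mathbf G|}\,e^{i\mathbf G\cdot\mathbf x}\Big|^2
$$

for any coefficients $\gamma_{\mathbf G}$. By Parseval's identity, $\Omega^2\le4\pi\alpha\max_{\mathbf x}n(\mathbf x)/m_e$.
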